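\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\NL}{\mathcal{NL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Wr}{Wr}
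\DeclareMathOperator{\pr}{pr}

\title[An explicit non-abelian Noether--Lefschetz theorem]{Extension of period maps from ample curves and an explicit non-abelian Noether--Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D07, 14C30, 14H50, 14H60}

\begin{document}

\begin{abstract}
We prove a non-abelian counterpart of the explicit Noether--Lefschetz theorem of Green and Voisin. Consider a non-unitary local system of rank at most $d/400$ on a smooth plane curve of degree $d$. Its non-abelian Noether--Lefschetz locus consists of the plane curves on which its isomonodromic deformation underlies a polarized complex variation of Hodge structure. For every large $d$ we determine the least possible codimension of a component of such a locus. It is at least $\frac{85}{42}(d-1)-4$, with equality exactly when $d\equiv1\pmod{42}$. The largest components consist of curves which project onto a hyperbolic triangle orbifold.

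This is deduced from a structure theorem for the linear system $|dH|$ on an arbitrary smooth projective surface. Along a component whose codimension is a small fraction of $d^2$, the period map extends to the complement of a curve in the surface, and the codimension bounds the degree of the resulting orbifold divisor. No integrality is assumed. The proof rests on a stability form of Clifford's theorem for vector bundles of arbitrary rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}

By the theorem of Noether and Lefschetz, every line bundle on a very general surface of degree $d\ge4$ in $\PP^3$ comes from $\PP^3$. The surfaces for which this fails form the Noether--Lefschetz locus. Its large components are well understood.
\begin{enumerate}
\item Every component has codimension at least $d-3$, and for $d\geq5$ equality holds only for the surfaces containing a line. This is the \emph{explicit Noether--Lefschetz theorem} of Green and Voisin \cite{Gre88,Gre89,Voi}.
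\item For large $d$, the components of codimension $O(d)$ are accounted for by curves of bounded degree in $\PP^3$ \cite{Otw}.
\end{enumerate}
In this paper we prove non-abelian versions of these statements.

\medskip
Non-abelian cohomology lives in degree one, so surfaces in a threefold are replaced by curves in a surface. Let $Y$ be a smooth connected complex projective surface with a very ample divisor $H$. Let $S\subset|dH|$ be the open set of smooth curves, and let
\[
 \pi:\cC\longrightarrow S,\qquad p:\cC\longrightarrow Y
\]
be the projections of the universal curve. A complex local system $\V$ on one fiber has an isomonodromic deformation $\V_s$ on $C_s$, for $s$ in the universal cover $\widetilde S$. Simpson's \emph{non-abelian Noether--Lefschetz locus} is
\[
 \NL(\V):=\{s\in\widetilde S\mid \V_s\text{ underlies a polarized }\C\text{-VHS}\}.
\]
It is a closed analytic subset \cite[Theorem 12.1 and its proof]{Sim97}. It is all of $\widetilde S$ if $\V$ is unitary, or is the restriction of a variation on $Y$, or is a tensor product of two such local systems.

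\begin{question}\label{question}
Suppose that the rank of $\V$ is small compared with $d$. If $\NL(\V)=\widetilde S$, does the period map come from $Y$? When the period map does not come from $Y$, how small can the codimension of a component of $\NL(\V)$ be, and what are the largest components?
\end{question}

For the family of all curves of genus $g$, Landesman and Litt \cite{LL} proved that a local system of rank less than $2\sqrt{g+1}$ which underlies a variation on every nearby curve is unitary. Morris \cite{Mor} obtained the lower bound $g-(r-\ell)^2-\ell$ for the codimension in rank $r$ and level $\ell$. These bounds say nothing about Question~\ref{question}, because the image of $S$ in $\mathcal M_g$ already has codimension at least $2g-O(d)$. We know of no earlier codimension bound for linear systems.

The locus $\NL(\V)$ is empty unless $\V$ is semisimple, and then it is the intersection of the loci of the irreducible summands. We therefore restrict to irreducible local systems. Since the components need not be algebraic, we work near a smooth point of a component.

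\begin{definition}
A \textbf{Noether--Lefschetz family} $(U,\V)$ consists of a locally closed complex submanifold $U\subset S$, biholomorphic to a ball, and an irreducible local system $\V$ on $\cC_U:=\pi^{-1}(U)$ whose restriction to every fiber underlies a polarized $\C$-VHS. Its codimension is that of $U$ in $S$, and its rank is that of $\V$.
\end{definition}

We begin with $Y=\PP^2$. A \emph{hyperbolic type} in degree $d$ is a tuple $(n;\mathbf m)=(n;m_1,\dots,m_b)$, where $n\in\{d-1,d\}$, each $m_i\ge2$ divides $n$, and $\sum(1-1/m_i)>2$. Let $\Sigma(n;\mathbf m)\subset S$ be the set of curves $C$ for which the projection $C\to\PP^1$ from some point of $\PP^2$ has degree $n$ and has $b$ distinct fibers divisible by $m_1,\dots,m_b$ respectively. Such a curve maps onto a hyperbolic orbifold, and so inherits a variation of Hodge structure from the uniformization of that orbifold. Put
\begin{equation}\label{eq_e}
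 e(n;\mathbf m):=\sum_{i=1}^b\Big(n-\frac n{m_i}\Big)+(d-n)-b-2,
 \qquad
 \mu(d):=\min e(n;m_1,m_2,m_3),
\end{equation}
the minimum being taken over the hyperbolic types with $b=3$. Our first theorem answers Question~\ref{question} for plane curves.

\begin{thm}[Explicit non-abelian Noether--Lefschetz theorem]\label{thm_plane}
There is an integer $d_0$ with the following property. Let $d\ge d_0$, and let $(U,\V)$ be a Noether--Lefschetz family of plane curves of degree $d$, of codimension $c$, with $\V$ non-unitary of rank at most $d/400$.
\begin{enumerate}
\item[(i)] We have $c\ge\mu(d)$. If $c=\mu(d)$, then $U\subset\overline{\Sigma(n;m_1,m_2,m_3)}$ for a type attaining the minimum in \eqref{eq_e}, and these two sets have the same dimension.
\item[(ii)] If $c<3d-72$, then $U\subset\overline{\Sigma(n;\mathbf m)}$ for a hyperbolic type with $3\le b\le5$. For $s$ in a dense subset of $U$, the period map of $\V|_{C_s}$ factors through a projection from a point.
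\end{enumerate}
For every $d\geq d_0$, the value $c=\mu(d)$ is attained by a non-unitary family of rank three.
\end{thm}

The sum $\sum_{i=1}^3(1-1/m_i)$ is at least $\frac{85}{42}$ for a hyperbolic triple, with equality only for $(2,3,7)$. Also $(n;2,\frac n2,\frac n2)$ is a hyperbolic type when $n\geq10$ is even. Hence
\begin{equation}\label{eq_mu}
 \frac{85}{42}(d-1)-4\ \le\ \mu(d)\ \le\ \frac52d-9,
\end{equation}
and the first inequality is an equality exactly when $d\equiv1\pmod{42}$.

\medskip
To treat an arbitrary surface we must allow for unitary twists, which need not extend to $Y$. We do so by extending the period map rather than the local system.

\begin{definition}\label{def_extends}
Consider a polarized $\C$-VHS on a smooth curve $C\subset Y$, with monodromy $\rho$ and period domain $D$. Let $B=\sum B_i\subset Y$ be a reduced curve, possibly empty, which does not contain $C$. We say that \textbf{the period map extends over $Y\setminus B$} if the map $\iota:\pi_1(C\setminus B)\to\pi_1(Y\setminus B)$ is surjective and there is a horizontal holomorphic map $\varphi:\widetilde{Y\setminus B}\to D$ which pulls back to the period map on $\widetilde{C\setminus B}$ and satisfies
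\[
 \varphi\circ\iota(\gamma)=\rho(\gamma)\circ\varphi\qquad\text{for all }\gamma\in\pi_1(C\setminus B).
\]
Let $\gamma_i$ be a meridian of $B_i$. Let $m_i$ be the least positive integer with $\varphi\circ\gamma_i^{m_i}=\varphi$, or $\infty$ if there is none. The \textbf{orbifold divisor} of $\varphi$ is $\Delta:=\sum(1-1/m_i)B_i$.
\end{definition}

In this situation $\rho(\ker\iota)$ fixes a point of $D$, so it is relatively compact. Moreover $\rho$ is trivial on a small loop around any point of $C$, and therefore
\begin{equation}\label{eq_div}
 m_i\text{ is finite and divides }(C\cdot B)_q\quad\text{whenever } q\in (C\cap B_i)\setminus\Sing B.
\end{equation}

\begin{thm}[Structure theorem]\label{thm_structure}
There is an integer $d_0=d_0(Y,H)$ with the following property. Let $d\geq d_0$, and let $(U,\V)$ be a Noether--Lefschetz family in $|dH|$ of codimension $c$ and rank $r$, with
\[
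 c+r^2\le10^{-5}d^2 .
\]
Then for every $s$ in a dense subset of $U$ there is a reduced curve $B\subset Y$, possibly empty, of degree $b:=H\cdot B\le d/40$, such that the period map of $\V|_{C_s}$ extends over $Y\setminus B$, with all $m_i\ge2$. Its orbifold divisor satisfies
\begin{equation}\label{eq_main}
 c\ \ge\ d\,(H\cdot\Delta)-2b^2 .
\end{equation}
\end{thm}

Since $\dim S\sim d^2H^2/2$, this covers all codimensions up to a fixed fraction of $\dim S$. The following consequence answers the first part of Question~\ref{question} on every surface.

\begin{corollary}[Non-abelian Noether--Lefschetz theorem]\label{cor_NL}
Let $d$ be large in terms of $(Y,H)$. Let $(U,\V)$ be a Noether--Lefschetz family of rank at most $d/400$ and codimension less than $d/2-2$. Then, for every $s\in U$, the period map of $\V|_{C_s}$ extends over $Y$. In particular $\V$ is unitary if $\pi_1(Y)$ is finite.
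\end{corollary}

Some bound on the rank is necessary in all three statements, because the Kodaira--Parshin construction gives non-unitary variations on every curve of genus $g$ at once; see \cite{LL}. Our bound has order $\sqrt g$, as in \cite{LL}. We do not know the optimal bound, and we have not computed $d_0$.

\medskip
The starting point of the proof is a first-order statement. Hu, Sun, Yang and Zuo \cite[\S3.2]{HSYZ} identified the Zariski tangent space of $\NL(\V)$ with the kernel of the Kodaira--Spencer map followed by the Higgs field. For a curve $C\subset Y$, we use this vanishing to lift the sections of the normal bundle of $C$ given by $T_sU$ to the normal bundle of the graph of the period map. The lifts generate a vector bundle $E$ of degree at most $C^2=2g+O(d)$ which has about $g$ sections. Thus $E$ is almost extremal for Clifford's theorem. The use of Clifford's theorem for vector bundles in isomonodromy problems is due to Landesman and Litt \cite{LL}. Here it gives no contradiction, and we need to know the structure of the almost extremal bundles.

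The proof of Theorem~\ref{thm_structure} then has three steps.
\begin{enumerate}
\item[(i)] Almost all sections of $E$ lie in one line subbundle (Proposition~\ref{prop_clifford}). By fixing general points of the graph we obtain a large subfamily $U'\subset U$ on which the period map is locally a function of the point of $Y$ (Proposition~\ref{prop_subfamily}).
\item[(ii)] The differential equation of this function has rational coefficients on $Y$. Its solution extends the period map over the complement of a curve $B$ (Proposition~\ref{prop_extension}).
\item[(iii)] We bound the degree of $B$ and count the tangency conditions \eqref{eq_div} (Section~\ref{sec_proof_structure}).
\end{enumerate}
To deduce Theorem~\ref{thm_plane}, we show that a non-constant period map on a plane orbifold of degree less than three factors through a pencil of lines.

\medskip
We mention some related work. Katzarkov, Pantev and Simpson \cite{KPS} studied the monodromy of Lefschetz pencils on character varieties and found Zariski dense orbits. Litt \cite{Lit} proved extension theorems for period maps on ample divisors whose dimension exceeds that of the target. Esnault and Kerz \cite{EK} proved a non-abelian theorem of the fixed part, and Engel and Tayou \cite{ET} proved that the locus is algebraic for integral $\mathbb Q$-anisotropic monodromy. For real local systems of rank two on $\mathcal M_g$, Hu and Zuo \cite{HZ} showed that the algebraic components of positive dimension are Hurwitz spaces of maps to hyperbolic orbifolds, and that non-algebraic components exist.

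\section*{Notations}

\begin{itemize}
\item A \emph{ball} is a locally closed complex submanifold biholomorphic to a ball. We write $\widetilde X$ for the universal cover of $X$, and $\mathbb D$ for the unit disc. We put $1/\infty=0$ and $x_+=\max(x,0)$.
\item A \emph{variation} is a polarized $\C$-VHS. Its Hodge filtration is $\cF^\bullet$, its Higgs bundle is $\gr=\bigoplus_l\gr^l$, and its polarization is a flat Hermitian form $Q$. The period domain $D$ is an open subset of a flag variety $\check D$. It consists of the flags on each step of which $Q$ is non-degenerate of prescribed signature.
\item The curves of $S$ have genus $g$, and $N$ is the normal bundle of such a curve in $Y$. The phrase ``for large $d$'' refers to a bound depending only on $(Y,H)$.
\end{itemize}

\section{The period map of a Noether--Lefschetz family}\label{sec_period}

In this section we assemble the variations on the fibers of a Noether--Lefschetz family into one variation on the total space. The main result is Proposition~\ref{prop_E}, which bounds the degree of the bundle generated by the first-order deformations.

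\subsection{Results from Hodge theory}
We use the following known facts.
\begin{enumerate}
\item[(H1)] On a smooth projective curve, every variation is a direct sum of variations with irreducible monodromy. An irreducible local system underlies at most one variation, up to a shift of the filtration and a scaling of $Q$, and its Higgs bundle is stable of degree zero. See \cite[Proposition 1.13]{Del} and \cite{Sim92}.

\item[(H2)] A horizontal holomorphic map $\mathbb D\to D$ is Lipschitz from the Poincar\'e metric to the Hodge metric, with a constant depending only on $D$. In particular every horizontal holomorphic map $\C\to D$ is constant. A horizontal holomorphic map $\mathbb D^*\times\mathbb D\to D$ extends holomorphically to $\mathbb D^2$. See \cite[\S9]{GS} and \cite[Theorem 9.5]{Gri}.

\item[(H3)] If a local holomorphic section $\alpha\not\equiv0$ of the Higgs bundle of a variation is killed by the Higgs field, then $\log\|\alpha\|$ is plurisubharmonic. This follows from Griffiths' curvature formula; see \cite{Zuo}.

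\item[(H4)] An irreducible local system on a smooth quasi-projective variety has a tame pure imaginary pluriharmonic metric, unique up to a positive constant. Such metrics are preserved by algebraic pull-back and by taking determinants. See \cite{JZ} and \cite[Chapter 25]{Moc}.
\end{enumerate}
The conditions ``tame'' and ``pure imaginary'' concern the eigenvalues of the Higgs field. The Hodge metric of a variation satisfies them, since its Higgs field is nilpotent. Pluriharmonic metrics are real analytic by elliptic regularity.

\subsection{The variation on the total space}

\begin{lemma}\label{lem_total}
Let $(U,\V)$ be a Noether--Lefschetz family. After replacing $U$ by a suitable open ball in $U$, the local system $\V$ underlies a variation on $\cC_U$.
\end{lemma}

\begin{proof}
A flat Hermitian form on $\V$ is unique up to a real factor, and shifting a Hodge filtration by one changes the sign of its polarization. So we may assume that one form $Q$ polarizes the variations on all the fibers.

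Consider the relative Quot space over $U$ of filtrations of $\V\otimes\cO_{C_s}$ by subbundles. It has a countable topology. Griffiths transversality along $C_s$ is a closed analytic condition, and being polarized by $Q$ is an open condition. The space defined by these conditions maps onto $U$. By Sard's theorem, applied to its smooth strata, it has a holomorphic section over some open ball. This gives a holomorphic filtration $\cF^\bullet$ on the total space.

It remains to prove transversality in the directions of the base. Let $j\ge1$ be minimal with $\nabla\cF^l\subset\cF^{l-j}\otimes\Omega^1$ for all $l$, and suppose that $j\ge2$. The induced $\cO$-linear map $\psi:\gr^l\to\gr^{l-j}\otimes\Omega^1$ vanishes on vectors tangent to the fibers. So each $v\in T_sU$ defines a nilpotent endomorphism $\psi(v)$ of $\gr|_{C_s}$. The component of the equation $\nabla^2=0$ from $\gr^l$ to $\gr^{l-j-1}$ says that $\psi(v)$ commutes with the Higgs field of $C_s$. By stability $\psi(v)=0$. Thus $\psi=0$, contradicting the minimality of $j$.
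\end{proof}

\subsection{The normal bundle of the graph}
Assume from now on that $\V$ underlies a variation on $\cC_U$, with monodromy $\rho$ and period map $f:\widetilde\cC_U\to D$. Put
\[
 \Phi:=(p,f):\widetilde\cC_U\longrightarrow Y\times D .
\]
The differential of $f$ is the Higgs field
\[
 \Theta:T_{\cC_U}\longrightarrow\cA:=\bigoplus_l\Hom(\gr^l,\gr^{l-1}).
\]
Fix $s\in U$ and let $C=C_s$. As $p$ embeds $C$, the quotient $N_\Phi:=(T_Y|_C\oplus\cA|_C)/T_C$ is a vector bundle, and there is an exact sequence
\[
 0\longrightarrow\cA|_C\longrightarrow N_\Phi\longrightarrow N\longrightarrow0 .
\]
The differential of $\Phi$ induces a map
\begin{equation}\label{eq_lift}
 T_sU\otimes\cO_C=(T_{\cC_U}|_C)/T_C\longrightarrow N_\Phi ,
\end{equation}
which lifts the inclusion $T_sU\subset H^0(C,N)$. The connecting map $H^0(N)\to H^1(\cA|_C)$ is, up to sign, the Kodaira--Spencer map followed by the Higgs field. So \eqref{eq_lift} is an explicit form of the vanishing in \cite[\S3.2]{HSYZ}. Let $E=E_s$ be the image of \eqref{eq_lift}.

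\begin{proposition}\label{prop_E}
The vector bundle $E$ is generated by the subspace $T_sU\subset H^0(C,E)$, and
\[
 \rk E\le r^2,\qquad \deg E\le C^2 .
\]
\end{proposition}

\begin{proof}
The first assertion holds by construction, and $\rk E\le1+\rk\cA\le r^2$. Let $E'\subset\cA|_C$ be the kernel of $E\to N$. A local section of $E'$ is the class of $(dp(\xi),\Theta(\xi))$ for some $\xi$ with $\eta:=dp(\xi)\in T_C$. As a section of $\cA|_C$ it equals $\Theta(\xi-\eta)$. Since $\Theta\wedge\Theta=0$, it commutes with the Higgs field of $C$. Hence $E'$ is a Higgs subsheaf of $\End(\gr|_C)$, which is polystable of degree zero by (H1). So $\deg E'\le0$ and $\deg E\le\deg N=C^2$.
\end{proof}

\section{A subfamily on which the period map factors through the surface}\label{sec_subfamily}

In this section we pass from the first-order information of Proposition~\ref{prop_E} to a statement about the period map itself, Proposition~\ref{prop_subfamily}. We assume that $c+r^2\le10^{-5}d^2$ and that $d$ is large.

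\subsection{A line subbundle with almost all the sections}
By adjunction and Riemann--Roch we have $C^2=d^2H^2=2g+O(d)$ and $\dim S=g+O(d)$. Fix an integer $a_0\ge1$, depending only on $(Y,H)$, with $C^2\le2g+a_0d$ and $\dim S\ge g-a_0d$. Put
\[
 \kappa:=c+r^2+a_0d .
\]
For large $d$ we have $g\geq d^2/3$, and Proposition~\ref{prop_E} gives
\begin{equation}\label{eq_kappa}
 \kappa\le\frac{d^2}{30000},\qquad \deg E\le C^2\le2g+\kappa,\qquad \dim U\ge\rk E+g-\kappa,\qquad \rk E\leq\kappa .
\end{equation}

The following stability form of Clifford's theorem is proved in Appendix~\ref{app_clifford}. Its constants do not depend on the rank.

\begin{proposition}\label{prop_clifford}
Let $C$ be a smooth projective curve of genus $g$, and let $\kappa$ be an integer with $1\le\kappa\le g/100$. Assume that $C$ is not a double cover of a curve of genus at most $2\kappa$. Let $E$ be a globally generated vector bundle on $C$ with
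\[
 \deg E\le2g+\kappa,\qquad h^0(E)\ge\rk E+g-\kappa .
\]
Then $E$ has a line subbundle $L$ with $\deg(E/L)\le72\kappa$.
\end{proposition}

\begin{corollary}\label{cor_L}
For every $s\in U$, the bundle $E_s$ has a line subbundle $L$ with $h^0(E_s/L)\le73\kappa-1$.
\end{corollary}

\begin{proof}
Suppose that $C_s$ is a double cover of a curve of genus $g'$. A general pencil in $|H|$ gives a map $C_s\to\PP^1$ of degree $dH^2$ which does not factor through this cover. The Castelnuovo--Severi inequality gives $g\le2g'+dH^2-1$, so $g'>2\kappa$ for large $d$. By \eqref{eq_kappa}, Proposition~\ref{prop_clifford} applies.

A globally generated bundle $G$ on a curve satisfies $h^0(G)\le\deg G+\rk G$, since it is zero or an extension of $\det G$ by a trivial bundle. Apply this to $G=E_s/L$.
\end{proof}

\subsection{Fixing points of the graph}
We now impose general point conditions until the graphs sweep out only a surface. This device is familiar from the deformation theory of rational curves; see \cite[II.3]{Kol96}.

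\begin{proposition}\label{prop_subfamily}
There is a ball $U'\subset U$, of dimension at least $g-147\kappa\geq2$, with the following properties.
\begin{enumerate}
\item[(a)] The map $\Phi$ has rank at most two at every point of $\widetilde\cC_{U'}$.
\item[(b)] The sets $f(\widetilde C_s)$, for $s\in U'$, have a point in common.
\item[(c)] For every $s\in U'$, the base divisor $Z_s$ of $T_sU'\subset H^0(C_s,N)$ has degree at most $d^2/100$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i\ge0$ let $X_i$ be the $i$-fold fiber product of $\widetilde\cC_U$ over $U$. It is a connected manifold, and $\Phi$ induces a map $\Phi_i:X_i\to(Y\times D)^i$. Since $\Phi$ immerses each fiber, projection to $T_sU$ identifies the kernel of $d\Phi_i$ at $(s,x_1,\dots,x_i)$ with
\[
 V(s,x_1,\dots,x_i):=\{v\in T_sU\mid v(x_1)=\dots=v(x_i)=0\text{ in }N_\Phi\}.
\]
Let $k_i$ be the minimal dimension of this space. It is attained on a dense open subset of $X_i$. Put $r_i=k_i-k_{i+1}\geq0$, and note that $r_0\geq1$. Let $j$ be the least positive integer with $r_j\le1$.

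Choose $(s,x_1,\dots,x_j)$ so that $V_i:=V(s,x_1,\dots,x_i)$ has dimension $k_i$ for all $i\le j$, and so that $E=E_s$ is a subbundle of $N_\Phi$ at each $x_i$. Let $L\subset E$ be given by Corollary~\ref{cor_L}, put $\beta=h^0(E/L)$, and let $\overline V_i$ be the image of $V_i$ in $H^0(E/L)$. For $i<j$, the evaluation map $V_i\to E|_{x_{i+1}}$ has rank $r_i$. Hence the evaluation map $\overline V_i\to(E/L)|_{x_{i+1}}$ has rank at least $r_i-1$, and it kills $\overline V_{i+1}$. It follows that
\[
 \sum_{i=0}^{j-1}(r_i-1)\le\beta .
\]
Since $r_i\ge2$ for $1\le i<j$, we also get $j-1\le\beta$. Therefore
\[
 k_j=\dim U-\sum_{i=0}^{j-1}r_i\ \ge\ \dim U-2\beta-1\ \ge\ g-147\kappa .
\]

The map $\Phi_j$ has constant rank near the chosen point. Its fiber through that point is therefore smooth of dimension $k_j$ there, and it is immersed in $U$ by the projection. Let $U'$ be the image of a small ball in this fiber. For $s'\in U'$, with marked points $x_1',\dots,x_j'$, we have $T_{s'}U'=V(s',x_1',\dots,x_j')$. Evaluation of this space at any further point has rank at most $k_j-k_{j+1}\le1$. This proves (a). Property (b) holds because $j\ge1$.

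By Clifford's theorem and Riemann--Roch, a line bundle $M$ on a curve of genus $g$ satisfies
\begin{equation}\label{eq_cliff}
 h^0(M)\ge\nu+1\ \text{ with }\ 0\le\nu\le g\quad\Longrightarrow\quad\deg M\ge2\nu .
\end{equation}
For $M=N(-Z_s)$ and $\nu=g-147\kappa-1$, this gives $\deg Z_s\le295\kappa+2\le d^2/100$, which is (c).
\end{proof}

\section{Extension of the period map}\label{sec_extension}

In this section $U'$ is a ball as in Proposition~\ref{prop_subfamily}. We prove the following statement.

\begin{proposition}\label{prop_extension}
There is a reduced curve $B\subset Y$ such that, for all $s$ in a dense open subset of $U'$, the period map of $\V|_{C_s}$ extends over $Y\setminus B$, with all $m_i\ge2$.
\end{proposition}

\subsection{Meromorphic functions which are locally defined on the surface}
Fix algebraically independent functions $x,y\in\C(Y)$. We regard $\C(Y)$ as a field of meromorphic functions on $\cC_{U'}$ by means of $p$, which is a submersion at every point of $C_s\setminus Z_s$. The next lemma adapts a count of sections due to Hartshorne \cite{Har} and Nori \cite{Nor}; see also \cite[Chapter 1]{BC}.

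\begin{lemma}\label{lem_rational}
Let $U''$ be an open ball in $U'$. If $h$ is a meromorphic function on $\cC_{U''}$ with $dh\wedge dx\wedge dy=0$, then $h\in\C(Y)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the polar divisor of $h$. Choose $s\in U''$ with $C=C_s\not\subset\Gamma$, and put $Z=Z_s$. Suppose that $h\notin\C(Y)$. Then
\[
 R_m:=H^0(Y,mH)+h\cdot H^0(Y,mH)\subset H^0(\cC_{U''},\,mp^*H+\Gamma)
\]
is a direct sum, of dimension $m^2H^2+O(m)$ as $m\to\infty$.

Filter $R_m$ by the order of vanishing along the fiber $C$. An element of order $k$ has a leading term $\lambda$, which is a non-zero homogeneous polynomial map of degree $k$ from $T_sU'$ to $H^0(C,mH+\Gamma)$. Near a point of $C\setminus(Z\cup\Gamma)$ the element is the pull-back of a holomorphic germ on $Y$. Write this germ as $u^{k'}\tau$, where $u$ is a local equation of $C$ and $\tau|_C\ne0$. The function $p^*u$ vanishes on the fiber $C$, and its derivative along $v\in T_sU'$ is the local expression of $v\in H^0(N)$. Hence $k'=k$ and $\lambda(v)=\tau|_C\cdot v^k$ near that point.

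Thus $\lambda(v)/v^k$ is a meromorphic section of $mH+\Gamma-kN$ on $C$ which does not depend on $v\neq0$. At any given point of $C$, some $v$ vanishes exactly to the order prescribed by $Z$. So the $k$-th graded piece of $R_m$ embeds in $H^0(C,\,mH+\Gamma-k(N-Z))$. It follows that
\[
 \dim R_m\le\sum_{k\ge0}\big(mdH^2+\Gamma\cdot C-k(C^2-\deg Z)+1\big)_+
 =\frac{m^2H^2}2\cdot\frac{C^2}{C^2-\deg Z}+O(m).
\]
Since $\deg Z<C^2/2$, this is a contradiction for large $m$.
\end{proof}

\subsection{The differential equation of the period map}
Identify a fiber of $\V$ with $\C^r$, and put
\[
 \mathbf T:=\bigotimes_{l:\ \gr^l\ne0}\ \bigwedge\nolimits^{\rk\cF^l}\C^r .
\]
We embed $\check D$ in $\PP(\mathbf T)$ by the Pl\"ucker embedding. The highest non-zero Hodge bundle of the variation on $\mathbf T$ is the line bundle $\bigotimes_l\det\cF^l$, whose fibers are the values of $f$.

By (H1), on each curve $C_s$ this line bundle lies in a summand with irreducible monodromy. The corresponding subrepresentation of $\mathbf T$ is generated by any one point of $f(\widetilde C_s)$. By Proposition~\ref{prop_subfamily}(b) it is therefore independent of $s\in U'$. We denote it by $(W,\rho_W)$ and put $w=\dim W$. Then $Q|_W$ is non-degenerate, and $f(\widetilde\cC_{U'})$ lies in $\PP(W)$ and spans it. Fix a basis of $W$.

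We will use the following remark twice. If a projective transformation fixes pointwise a connected set spanning $\PP(W)$, then it is the identity. Indeed, its fixed locus is a disjoint union of linear subspaces.

\begin{lemma}\label{lem_descent}
There are a non-empty affine open set $Y^0\subset Y$, a representation $\rho':\pi_1(Y^0)\to\mathrm{SL}(W)$, and a nowhere vanishing $\rho'$-equivariant holomorphic map $\hat\sigma:\widetilde{Y^0}\to W$ with the following properties. Put $\varphi=[\hat\sigma]$ and $\cC^0=\cC_{U'}\cap p^{-1}(Y^0)$.
\begin{enumerate}
\item[(i)] On $\widetilde{\cC^0}$ we have $f=\varphi\circ\tilde p$ for a lift $\tilde p$ of $p$. The map $\varphi$ has values in $\check D$ and is horizontal.
\item[(ii)] We have $\rho'\circ p_*=\chi\cdot\rho_W$ for a unitary character $\chi$ of $\pi_1(\cC^0)$. In particular $\rho'$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
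Let $K$ be the field of meromorphic functions $h$ on $\widetilde\cC_{U'}$ with $dh\wedge dx\wedge dy=0$. The formula $dh=\partial_xh\,dx+\partial_yh\,dy$ defines commuting derivations of $K$, with field of constants $\C$. They commute with the deck group. By Lemma~\ref{lem_rational}, the field of invariants of the deck group is $\C(Y)$.

Lift $f$ to a meromorphic $W$-valued function $\sigma$ by setting one coordinate equal to $1$. Since $p$ has generic rank two, Proposition~\ref{prop_subfamily}(a) gives $\sigma\in W\otimes K$. The $K$-span of the derivatives $\partial^\alpha\sigma$, $\alpha\in\mathbb N^2$, is stable under both derivations. Its reduced echelon basis is therefore constant. As the values of $\sigma$ span $W$, this span is all of $W\otimes K$.

Order $\mathbb N^2$ by degree and then lexicographically. Let $I$ be the set of $\alpha$ for which $\partial^\alpha\sigma$ is not in the span of the earlier derivatives. Then $(\partial^\alpha\sigma)_{\alpha\in I}$ is a basis of $W\otimes K$. Differentiating a linear relation shows that the complement of $I$ is stable under addition of elements of $\mathbb N^2$. By the Leibniz rule, the Wronskian $\Wr(\sigma):=\det(\partial^\alpha\sigma)_{\alpha\in I}$ therefore satisfies $\Wr(h\sigma)=h^w\Wr(\sigma)$. We make the classical normalization
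\[
 \hat\sigma:=\Wr(\sigma)^{-1/w}\sigma,\qquad\Psi:=(\partial^\alpha\hat\sigma)_{\alpha\in I},\qquad\omega:=\Psi^{-1}d\Psi .
\]
Here $\hat\sigma$ and $\Psi$ are defined near a general point, up to a root of unity, and $\det\Psi=1$. The form $\omega$ does not depend on the root, and its coefficients with respect to $dx,dy$ lie in $K$.

A deck transformation $\gamma$ sends $\sigma$ to a $K^\times$-multiple of $\rho_W(\gamma)\sigma$. It therefore sends $\Psi$ to a constant multiple of $\rho_W(\gamma)\Psi$, and it fixes $\omega$. So $\omega$ is an integrable traceless matrix of rational $1$-forms on $Y$.

Let $Y^0$ be an affine open set on which $\omega$ is regular. A general germ of $\Psi$ continues to a solution of $d\Psi=\Psi\omega$ on $\widetilde{Y^0}$. Let $\rho'$ be its monodromy, and let $\hat\sigma$ now denote its column of index $\alpha=0$. The equality $f=\varphi\circ\tilde p$ holds on an open set where $p$ is a submersion. All of (i) follows by analytic continuation.

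For $\gamma\in\pi_1(\cC^0)$, the transformations $\rho_W(\gamma)$ and $\rho'(p_*\gamma)$ agree on $f(\widetilde{\cC^0})$. Hence they differ by a scalar $\chi(\gamma)$. We have $|\det\rho_W(\gamma)|=1$ because $\rho_W$ preserves $Q|_W$, so $|\chi(\gamma)|=1$. Finally $\pi_1(\cC^0)$ surjects onto $\pi_1(\cC_{U'})$, so $\rho'$ is irreducible.
\end{proof}

\subsection{Positivity}
So far the extension is only known to take values in the flag variety.

\begin{lemma}\label{lem_positive}
The map $\varphi$ takes values in $D$.
\end{lemma}

\begin{proof}
Let $h$ be the metric given by (H4) for $\rho'$. We view it as a real analytic map from $\widetilde{Y^0}$ to the positive Hermitian forms on $W$. By uniqueness in rank one, $\det h$ is constant. Scale $h$ so that this constant is $|\det(Q|_W)|$.

Let $s\in U'$ be such that $C_s$ meets $Y^0$. On $C_s\cap Y^0$, the irreducible local system $\chi\cdot\rho_W$ underlies a variation whose Hodge metric is that of $W$. This metric also has determinant $|\det(Q|_W)|$. By (H4) it equals the pull-back of $h$. Since $\hat\sigma$ spans the highest Hodge bundle, we obtain
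\[
 Q(\hat\sigma,\hat\sigma)=\pm h(\hat\sigma,\hat\sigma),
\]
with a fixed sign, on the image of $\tilde p$. This image contains an open set and both sides are real analytic. So the identity holds on all of $\widetilde{Y^0}$, and $Q(\hat\sigma,\hat\sigma)$ vanishes nowhere.

Up to a positive factor, $Q(\hat\sigma,\hat\sigma)$ is the product of the Gram determinants of $Q$ on the steps of the flag $\varphi$. Hence $Q$ is non-degenerate on each step at every point. The signatures are constant on the connected space $\widetilde{Y^0}$, and they are the prescribed ones on the image of $\tilde p$.
\end{proof}

\subsection{Fundamental groups}

\begin{lemma}\label{lem_pi1}
For $s$ in a dense open subset of $U'$, the map $\pi_1(C_s\cap Y^0)\to\pi_1(Y^0)$ is surjective.
\end{lemma}

\begin{proof}
The Zariski closure of $U'$ in $S$ is irreducible, of dimension at least two. Let $T$ be a dense Zariski open subset of it over which the curves $C_t\cap Y^0$ are non-empty and form a topological fiber bundle. Then $U'\cap T$ is dense and open in $U'$. Let $s\in U'\cap T$ and $q\in C_s\cap Y^0$.

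There is an irreducible curve in $T$, passing through $s$, all of whose members contain $q$. Over its normalization, the curves $C_t\cap Y^0$ form a smooth connected surface which dominates $Y^0$. The image of its fundamental group in $\pi_1(Y^0)$ has finite index, as for any dominant morphism of smooth connected varieties \cite[2.10]{Kol95}. This fundamental group is generated by those of a fiber and of the section given by $q$, and the section is contracted in $Y^0$. Hence the image of $\pi_1(C_s\cap Y^0)$ has finite index.

Let $Y'\to Y^0$ be the corresponding connected finite \'etale cover. Over a small ball $U''\subset U'\cap T$ around $s$, the map $p$ lifts to a map $p':\cC^0\cap\cC_{U''}\to Y'$. A regular function $u$ on $Y'$ is integral over $\cO(Y^0)$. So $u\circ p'$ extends meromorphically to $\cC_{U''}$, and it lies in $\C(Y)$ by Lemma~\ref{lem_rational}. As the image of $p'$ contains an open set, $u\in\C(Y)$. Since $Y'$ is affine, the cover has degree one.
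\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_extension}]
Let $B$ be the union of those components of the curve $Y\setminus Y^0$ whose meridians have non-trivial image in $\mathrm{PGL}(W)$. The projectivization of $\rho'$ factors through $\pi_1(Y\setminus B)$. Hence $\varphi$ descends to the inverse image of $Y^0$ in $\widetilde{Y\setminus B}$. By Lemma~\ref{lem_positive} and (H2) it extends, first across the smooth points of the missing curve and then across the remaining isolated points, to a horizontal map $\varphi:\widetilde{Y\setminus B}\to D$.

For $s$ as in Lemma~\ref{lem_pi1}, the conditions of Definition~\ref{def_extends} follow from that lemma and from Lemma~\ref{lem_descent}. The image of $\varphi$ is connected and spans $\PP(W)$. So $m_i$ is the order of $\rho'(\gamma_i)$ in $\mathrm{PGL}(W)$, and $m_i\ge2$ by the choice of $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm_structure}}\label{sec_proof_structure}

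The construction of $B$ gives no control on its degree. In this section we first bound the degree, using the small base locus of $U'$, and then prove \eqref{eq_main} by a dimension count.

Let $B\subset Y$ be a reduced curve of degree $b$. A general linear projection $Y\to\PP^2$ maps $B$ birationally onto a plane curve of degree $b$ and preserves its singularities. The genus formula for the image gives
\begin{equation}\label{eq_sing}
 \sum\mu(\mu-1)\le b(b-1),
\end{equation}
where $\mu$ runs over the multiplicities of $B$ at all points, including infinitely near points.

\begin{lemma}\label{lem_degree}
The curve $B$ of Proposition~\ref{prop_extension} has degree $b\le d/40$.
\end{lemma}

\begin{proof}
Pass to an open ball in $U'$ on which Proposition~\ref{prop_extension} applies and over which $p^{-1}(B)$ is, as a set, a disjoint union of sections $q=q(s)$. The numbers $e_q=(C_s\cdot B)_{q(s)}$ are then constant. We may also assume that each $q(s)$ either avoids $\Sing B$ or is a fixed singular point of $B$. Fix one member of the ball, and let $z_q$ be the multiplicity of its base divisor at $q$. In local coordinates near $q$, write $C_s$ as a graph $y=h_s(x)$. The sections of $N$ given by $T_sU'$ are the derivatives $\dot h$ of $h_s$ with respect to $s$.

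Suppose that $q$ is a smooth point of $B$, with local equation $u=0$. By \eqref{eq_div} we have $e_q\ge2$. So $B$ is tangent to $C_s$, and $u_y\ne0$ at $q$. Now $u(x,h_s(x))$ is the product of $(x-x(q(s)))^{e_q}$ and a unit. Differentiating in $s$ shows that $\dot h$ vanishes to order at least $e_q-1$. Hence $e_q\le2z_q$.

Suppose that $q$ is a fixed singular point, placed at the origin. Let $z\ge1$ be the least index for which the coefficient of $x^z$ in $h_s$ depends on $s$. Then $z\le z_q$. The curves $C_s$ have $z$ successive infinitely near points in common, starting with $q$. After these are blown up, the curves meet the last exceptional curve at a moving point. For general $s$ that point is not on the strict transform of $B$. By Noether's formula, $e_q$ is the sum of the multiplicities $\mu\geq0$ of $B$ at these $z$ points.

Let $\delta_1$ be the sum of the $z_q$ over the points of the first kind. Let $\delta_2$ be the total number of common points found in the second case. Then $\delta_1+\delta_2\le d^2/100$ by Proposition~\ref{prop_subfamily}(c). By the Cauchy--Schwarz inequality and \eqref{eq_sing},
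\[
 db=\sum_qe_q\le2\delta_1+\delta_2+\sum(\mu-1)_+\le2\delta_1+\delta_2+b\sqrt{\delta_2}\le\frac{d^2}{50}+\frac{db}{10}.
\]
Hence $b\le d/45$.
\end{proof}

For integers $1\le b\le d/40$ and $0\le z\le db$, let $\Xi_{b,z}\subset S$ be the set of curves which meet the smooth locus of some reduced curve of degree $b$ in at most $z$ points. These are finitely many constructible sets. The following count is proved in Appendix~\ref{app_counts}.

\begin{lemma}\label{lem_Xi}
The codimension of $\Xi_{b,z}$ in $S$ is at least $db-z-2b^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_structure}]
Remove from $U$ its intersections with those closures $\overline{\Xi_{b,z}}$ which do not contain $U$. What remains is dense and open in $U$. Take any open ball in it, and apply Lemma~\ref{lem_total}, Propositions~\ref{prop_subfamily} and~\ref{prop_extension}, and Lemma~\ref{lem_degree}. We find a point $s$ in this ball and a curve $B$ of degree $b\le d/40$ such that the period map of $\V|_{C_s}$ extends over $Y\setminus B$, with all $m_i\ge2$.

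If $B$ is empty, then \eqref{eq_main} is trivial. Otherwise let $z$ be the number of points of $C_s$ on the smooth locus of $B$. By \eqref{eq_div},
\[
 z\le\sum_i\frac{d\,(H\cdot B_i)}{m_i}=db-d\,(H\cdot\Delta).
\]
We have $s\in\Xi_{b,z}$, and so $U\subset\overline{\Xi_{b,z}}$ by the choice of the ball. Lemma~\ref{lem_Xi} now gives \eqref{eq_main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_NL}]
Theorem~\ref{thm_structure} applies for large $d$. We have $H\cdot\Delta\ge b/2$, and $db/2-2b^2$ is increasing in $b$ for $b\le d/8$. So $b\ge1$ would give $c\ge d/2-2$. Hence the period map on some fiber extends to a map $\varphi$ on $\widetilde Y$. The pull-back of $\varphi$ to $\widetilde\cC_U$ is horizontal and $\rho$-equivariant. By the uniqueness in (H1), it is the period map on every fiber. If $\pi_1(Y)$ is finite, then $\rho$ has relatively compact image on a subgroup of finite index, and so it is unitary.
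\end{proof}

\section{Plane curves and the proof of Theorem~\ref{thm_plane}}\label{sec_plane}

In this section $Y=\PP^2$ and $H$ is a line. We classify the period maps whose orbifold divisor has degree less than three, and then compare the resulting families of curves.

\subsection{Orbifold divisors of degree less than three}

\begin{proposition}\label{prop_pencil}
Let $\varphi$ be a non-constant map as in Definition~\ref{def_extends}, with all $m_i\ge2$ and $\deg\Delta<3$. Then $B$ is a union of lines through one point $P$, the map $\varphi$ factors through the projection from $P$, and $\deg\Delta>2$.
\end{proposition}

\begin{proof}
Let $\Theta=d\varphi$ be the Higgs field of the variation defined by $\varphi$ on the universal cover. By equivariance, the kernel of $\Theta$ and the pull-back of the Hodge metric descend to $\PP^2\setminus B$. Near a smooth point of $B$ lying on $B_i$, choose coordinates $(u,u')$ with $B=\{u=0\}$. Then
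\begin{equation}\label{eq_growth}
 \|\Theta(\partial_{u})\|=O(|u|^{1/m_i-1}),\qquad\|\Theta(\partial_{u'})\|=O(1).
\end{equation}
For $m_i=\infty$ this follows from the Lipschitz property in (H2). For finite $m_i$ it holds because, by (H2), $\varphi$ is a holomorphic function of $(u^{1/m_i},u')$.

We define a seminorm on a line bundle $\cO(j)$, away from $B$ and a finite set. If $\varphi$ has generic rank two, take $\bigwedge^2T_{\PP^2}=\cO(3)$ with the seminorm $\|\Theta(\xi)\wedge\Theta(\xi')\|$. If $\varphi$ has generic rank one, then $\ker\Theta$ is the tangent sheaf of a foliation. We claim that this foliation is algebraic. Indeed, the slope of $\ker\Theta$ in affine coordinates is a meromorphic function on $\PP^2\setminus B$. To see that it is rational, it is enough to show that it is meromorphic at the smooth points of $B$. For the maps $\varphi$ constructed in Section~\ref{sec_extension}, this is immediate: $\ker\Theta$ consists of the vectors $\xi$ for which $\partial_\xi\hat\sigma$ is proportional to $\hat\sigma$, so it is cut out by entries of the rational form $\omega$. \emph{We assume that $\varphi$ is one of these maps}; they are the maps furnished by Theorem~\ref{thm_structure}, and the only ones to which the proposition is applied. The foliation is then the kernel of a map $T_{\PP^2}\to\cO(j)$ which is surjective outside a finite set, and $\|\Theta(\xi)\|$ induces a seminorm on $\cO(j)$.

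The sections $\Theta(\xi)$ and $\Theta(\xi)\wedge\Theta(\xi')$ are killed by the Higgs fields of $\End(\gr)$ and $\bigwedge^2\End(\gr)$. So in both cases the logarithm of the seminorm of a local holomorphic section is plurisubharmonic, by (H3). By \eqref{eq_growth}, the seminorm is $O(|u|^{1/m_i-1})$ near a general point of $B_i$.

Let $\ell$ be a general line, with an affine coordinate $t$ whose pole is not on $B$. Let $\zeta$ be a non-zero section of $\cO(j)|_\ell$ vanishing to order $j$ at $t=\infty$. The function
\[
 \log\|\zeta\|+\sum_i\sum_{q\in\ell\cap B_i}\Big(1-\frac1{m_i}\Big)\log|t-t(q)|
\]
is subharmonic outside $B$, locally bounded above, and not identically $-\infty$. It therefore extends to a subharmonic function on $\C$. At infinity it is at most $(\deg\Delta-j)\log|t|+O(1)$. The maximum principle gives
\[
 j\le\deg\Delta<3 .
\]
So $\varphi$ has rank one, and its foliation is given by a non-zero section of $\Omega^1_{\PP^2}(j)$ with $j\le2$. By the Euler sequence, $j=2$ and the foliation is the pencil of lines through a point $P$.

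Suppose that some $B_i$ is not a line through $P$. At a general point of $B_i$ we may then take $u'$ to be a parameter of the pencil. There $\varphi$ depends only on $u'$, so $m_i=1$, a contradiction. Hence $B$ is a union of $b$ lines through $P$, and $b>0$ because $\deg\Delta\ge2$. The projection $\PP^2\setminus B\to\PP^1\setminus\{t_1,\dots,t_b\}$ is a fiber bundle with fiber $\C$, and $\varphi$ descends to the universal cover of its base.

Finally suppose that $\deg\Delta=2$. Then the orbifold $(\PP^1;m_1,\dots,m_b)$ has universal cover $\C$. By (H2), $\varphi$ induces a horizontal map on $\C$, which must be constant. This is a contradiction.
\end{proof}

\subsection{The largest components}
The following count is proved in Appendix~\ref{app_counts}.

\begin{lemma}\label{lem_Sigma}
Let $d\geq9$, and let $(n;\mathbf m)$ be a hyperbolic type with $\sum(1-1/m_i)<3$. Then $\Sigma(n;\mathbf m)$ is a non-empty constructible subset of $S$, of pure codimension $e(n;\mathbf m)$. For each of its curves, there are only finitely many choices of the center of projection and of the $b$ fibers.
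\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_plane}]
\textbf{Step 1: proof of (ii).} Suppose that $c<3d-72$. Then Theorem~\ref{thm_structure} applies for large $d$. Let $s$ be in the dense subset that it provides, and let $\varphi$ be the extension constructed in its proof. The map $\varphi$ is not constant, since $\V$ is not unitary.

We claim that $\deg\Delta<3$. If $b\geq6$, then \eqref{eq_main} gives $c\ge db/2-2b^2\ge3d-72$. If $b\le6$ and $\deg\Delta\ge3$, then \eqref{eq_main} again gives $c\ge3d-72$. This proves the claim.

So Proposition~\ref{prop_pencil} applies. Let $n\in\{d-1,d\}$ be the degree of the projection $\pr:C_s\to\PP^1$ from $P$. Consider a point of $\pr^{-1}(t_i)$, with ramification index $k$. A small loop around it is killed by $\rho$ and maps to a conjugate of $\gamma_i^k$. Hence $m_i$ is finite and divides $k$, and therefore divides $n$. Thus $(n;\mathbf m)$ is a hyperbolic type with $\sum(1-1/m_i)<3$, which forces $3\le b\le5$, and $s\in\Sigma(n;\mathbf m)$. There are finitely many such types, and $U$ is a connected manifold. So $U$ lies in the closure of one $\Sigma(n;\mathbf m)$.

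\medskip
\textbf{Step 2: proof of (i).} By \eqref{eq_mu} we have $\mu(d)<3d-72$ for large $d$, so we may assume that $c<3d-72$. Step 1 and Lemma~\ref{lem_Sigma} give $c\ge e(n;\mathbf m)$. It remains to show that $e(n;\mathbf m)>\mu(d)$ when $b\in\{4,5\}$.

If $n$ is odd, then all $m_i\ge3$, and $e(n;\mathbf m)\ge\frac83(d-1)-7>\mu(d)$ by \eqref{eq_mu}. If $n$ is even and $b=5$, then
\[
 e(n;\mathbf m)\ge\tfrac52n+(d-n)-7=e(n;2,\tfrac n2,\tfrac n2)+2 .
\]
If $n$ is even and $b=4$, we may assume that $m_1\ge3$, because $(2,2,2,2)$ is not hyperbolic. Then $(n;m_1,m_2,\frac n2)$ is a hyperbolic type for $n\geq14$, and
\[
 e(n;\mathbf m)-e(n;m_1,m_2,\tfrac n2)=n-\frac n{m_3}-\frac n{m_4}+1\ge1 .
\]

\medskip
\textbf{Step 3: the bound is attained.} Let $(n;m_1,m_2,m_3)$ attain the minimum in \eqref{eq_e}. By Lemma~\ref{lem_Sigma} there is a ball $U\subset\Sigma(n;m_1,m_2,m_3)$, of codimension $\mu(d)$ in $S$, over which the center and the three fibers vary holomorphically. We obtain a holomorphic map $\pr:\cC_U\to\PP^1$ whose fibers over $0,1,\infty$ are divisible by $m_1,m_2,m_3$. This is an orbifold map to the quotient of the upper half-plane by the triangle group $\Lambda\subset\mathrm{PSL}_2(\mathbb R)$ of signature $(m_1,m_2,m_3)$.

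The adjoint representation of $\mathrm{PSL}_2(\mathbb R)$ defines a variation of rank three on this orbifold. Let $\V$ be its pull-back to $\cC_U$. The image of $\pi_1(C_s)$ has finite index in $\Lambda$, so it is Zariski dense in $\mathrm{PSL}_2$ and unbounded. Hence $\V$ is irreducible and non-unitary, and $(U,\V)$ is the required family.
\end{proof}

\appendix

\section{Vector bundles close to the Clifford bound}\label{app_clifford}

We prove Proposition~\ref{prop_clifford} by comparing two estimates for the series
\[
 G:=2^{-k}\sum_{m\ge0}h^0(\Sym^mE)\,2^{-m},\qquad k:=\rk E .
\]
The lower bound comes from Castelnuovo's lemma and the upper bound from the Harder--Narasimhan filtration. We use two classical facts.
\begin{enumerate}
\item[(C1)] The Hilbert function $h$ of a non-degenerate integral curve of degree $e$ in $\PP^{\nu'}$ satisfies $h(m)-h(m-1)\ge\min(e,\,m(\nu'-1)+1)$ for $m\geq1$ \cite[Chapter III, \S2]{ACGH}.
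\item[(C2)] A semistable bundle $M$ of slope $\lambda\ge0$ on $C$ satisfies $h^0(M)\le\big(1+\lambda-\min(\lambda/2,g)\big)\rk M$. For $\lambda\le2g-2$ this is Clifford's theorem \cite[Theorem 2.1]{BGN}. For $\lambda>2g-2$ it follows from Riemann--Roch.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop_clifford}]
Put $e=\deg E$ and $\nu=g-\kappa$, so that $e\le2\nu+3\kappa$.

\medskip
\textbf{Step 1: reduction to the determinant.} Put $E_0=E$, and for each quotient $E_j$ of $E$ defined below let $V_j$ be the image of $H^0(E)$ in $H^0(E_j)$. If $\rk E_j\geq2$, then a general $v_j\in V_j$ vanishes nowhere. Put $E_{j+1}=E_j/\cO_Cv_j$. Then $\dim V_{j+1}=\dim V_j-1$. We arrive at a line bundle $E_{k-1}$ of degree $e$, with a base-point-free linear system $V_{k-1}$ of projective dimension $\nu'\ge\nu$. By \eqref{eq_cliff}, $e\ge2\nu$.

This system is birational. Indeed, its image has degree at least $\nu$ and $e<3\nu$, so the map has degree at most two. Suppose that it has degree two. Then the normalization of the image carries a linear system of dimension at least $\nu$ and degree $e/2<2\nu$, which is non-special by Clifford's theorem. The normalization therefore has genus at most $e/2-\nu\le3\kappa/2$, contrary to the hypothesis.

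\medskip
\textbf{Step 2: the lower bound.} Let $R_j\subset\bigoplus_mH^0(\Sym^mE_j)$ be the graded subalgebra generated by $V_j$, and let $P_j(t)$ be its Hilbert series. The ring $R_j$ is a domain, and $R_j/(v_j)$ surjects onto $R_{j+1}$. Hence $(1-t)P_j(t)\ge P_{j+1}(t)$ coefficientwise. By (C1), the coefficients of $(1-t)P_{k-1}(t)$ are at least $1,\ \nu,\ 2\nu-1,\ 2\nu-1,\dots$. Evaluating at $t=1/2$ gives
\begin{equation}\label{eq_lower}
 G\ \ge\ 2^{-k}P_0(\tfrac12)\ \geq\ \tfrac12P_{k-1}(\tfrac12)\ \ge\ 1+\frac\nu2+\frac{2\nu-1}2=\frac{3\nu+1}2 .
\end{equation}

\medskip
\textbf{Step 3: the upper bound.} Let $ex_1\ge\dots\ge ex_k$ be the Harder--Narasimhan slopes of $E$, repeated according to rank. Then $\sum x_i=1$, and $x_i\ge0$ because $E$ is globally generated. In characteristic zero, tensor products and symmetric powers of semistable bundles are semistable. So $\Sym^mE$ has a filtration with semistable quotients whose slopes, repeated according to rank, are the numbers $e\,\xi_\alpha$, where
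\[
 \xi_\alpha:=\sum_i\alpha_ix_i,\qquad\alpha\in\mathbb N^k,\quad|\alpha|=m .
\]
Since $e/2\ge\nu$ and $g\ge\nu$, we have
\[
 \min(e\xi_\alpha/2,\,g)\ \ge\ \nu\min(\xi_\alpha,1)\ \ge\ \nu\Big(1-\prod_i(1-x_i)^{\alpha_i}\Big).
\]
We apply (C2) and sum over all $\alpha\in\mathbb N^k$ with weights $2^{-k-|\alpha|}$. The sum factors by means of
\[
 \sum_{a\ge0}2^{-a-1}=1,\qquad\sum_{a\ge0}a\,2^{-a-1}=1,\qquad\sum_{a\ge0}(1-x)^a\,2^{-a-1}=\frac1{1+x}.
\]
With $\Pi:=\prod_i(1+x_i)$, the result is
\begin{equation}\label{eq_upper}
 G\ \le\ 1+e-\nu+\frac\nu\Pi\ \le\ 1+\nu+3\kappa+\frac\nu\Pi .
\end{equation}

\medskip
\textbf{Step 4: comparison.} From \eqref{eq_lower} and \eqref{eq_upper} we get $\frac12-\frac1\Pi\le\frac{7\kappa}{2\nu}$. Put $y=1-x_1\in[0,1]$. Then
\[
 \Pi\ge2+\sum_{i<j}x_ix_j=2+\frac12\Big(1-\sum_ix_i^2\Big)\ge2+\frac y2,
 \qquad\text{so}\qquad\frac12-\frac1\Pi\ge\frac y{10}.
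\]
Hence $y\le35\kappa/\nu\le35/99$. In particular $x_1>1/2$, so the first step of the Harder--Narasimhan filtration is a line bundle $L$. Finally
\[
 \deg(E/L)=ey\le35\kappa\cdot\frac{201}{99}\le72\kappa.\qedhere
\]
\end{proof}

\section{Two dimension counts}\label{app_counts}

\begin{proof}[Proof of Lemma~\ref{lem_Xi}]
Fix a reduced curve $B\subset Y$ of degree $b$, with normalization $B'$. A general hyperplane section of $B$ consists of $b$ distinct points, and these impose at least $\min(b,j+1)$ conditions on forms of degree $j$. So the restriction map $H^0(Y,dH)\to H^0(B',dH)$ has rank at least
\[
 \sum_{j=0}^d\min(b,j+1)=b(d+1)-\frac{b(b-1)}2 .
\]
A curve of $S$ is irreducible of degree greater than $b$, so it has no component in common with $B$. Suppose that it meets the smooth locus of $B$ in at most $z$ points. By \eqref{eq_sing}, at most $b(b-1)$ points of $B'$ lie over $\Sing B$. So the equation of the curve has at most $z+b(b-1)$ distinct zeros on $B'$. On each of the at most $b$ components of $B'$, a non-zero section is determined by its divisor up to a scalar. Such sections therefore form a set of dimension at most $z+b^2$. For fixed $B$, the curves in question thus have codimension at least $db-z-\frac32b(b-1)$.

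Push-forward by a finite linear projection $Y\to\PP^2$ is a finite-to-one map from curves of degree $b$ in $Y$ to plane curves of degree $b$. So $B$ depends on at most $b(b+3)/2$ parameters. Subtracting this number gives $db-z-2b^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_Sigma}]
Note that $3\le b\le5$, and put $a=d-n\in\{0,1\}$. First fix the center $P=[0:0:1]$ and distinct points $t_i=[x_i:y_i]$ of $\PP^1$. The forms of degree $d$ vanishing to order at least $a$ at $P$ make up a subspace of codimension $a$. They are the forms
\[
 F=\sum_{j=0}^nA_j(x,y)\,z^{n-j},\qquad\deg A_j=j+a .
\]
If $F$ defines a smooth curve, then the projection from $P$ has degree $n$ exactly when $A_0\ne0$. Its fiber over $t_i$ is then the divisor of the non-zero binary form
\[
 R_iF:=\sum_{j=0}^nA_j(x_i,y_i)\,u^jz^{n-j}.
\]
We require that $R_iF=G_i^{m_i}$ for all $i$. The non-zero $m_i$-th powers form a smooth variety of codimension $n-n/m_i$ in the space of binary forms of degree $n$. Its tangent space at $G_i^{m_i}$ is $G_i^{m_i-1}\cdot\C[u,z]_{n/m_i}$.

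We claim that the linear map $R=(R_1,\dots,R_b)$ is transversal to the product of these varieties at every $F$ with $A_0\ne0$. Filter the target by the order of vanishing in $u$, and consider the graded piece $\C^b$ of degree $j$. The image of $R$ contributes the values at $t_1,\dots,t_b$ of all forms of degree $j+a$. These can be prescribed at any $j+a+1$ of the points. The tangent space contributes the $i$-th basis vector, unless $A_0(t_i)=0$ or $j>n/m_i$. The first exception occurs for at most $a$ indices. The second occurs for no index if $j\le1$. It occurs for at most three indices if $j\le3$, since otherwise $\sum(1-1/m_i)\ge4-8/n\ge3$. It always occurs for at most five indices. So there are at most $j+a+1$ exceptions in all, and the claim follows.

Thus, for fixed $P$ and $t_i$, the curves in question form a set of pure codimension $a+\sum(n-n/m_i)$. This set is not empty. Let $\ell_i(x,y)$ be a linear form vanishing at $t_i$, choose $A_0$ with all $A_0(t_i)\ne0$, and consider
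\[
 F=A_0z^n+\ell_1\cdots\ell_b\,A,
\]
with $A$ general of degree $d-b$. Then $R_iF=A_0(x_i,y_i)z^n$ is an $m_i$-th power. The base points of this family are the points $\ell_i=z=0$, together with $P$ if $a=1$. The curve $F=0$ is smooth at the former because $A$ does not vanish there, and at $P$ because $A_0\ne0$. It is smooth elsewhere by Bertini's theorem.

Finally, let $P$ and the $t_i$ vary; they depend on $b+2$ parameters. Since $n-n/m_i\ge2$, each of the $b$ lines is a multiple tangent or an inflectional tangent of the curve. A smooth plane curve has finitely many such lines, and any two of the $b$ lines determine $P$. So each curve arises from finitely many choices, and $\Sigma(n;\mathbf m)$ has pure codimension $e(n;\mathbf m)$.
\end{proof}

\end{document}
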